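\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\gen}{\mathrm{gen}}
\renewcommand{\leq}{\leqslant}
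\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Monodromy, pseudofinite fields, and an explicit PAC Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jarden's PAC Nullstellensatz says that almost every tuple in the absolute Galois group of a countable Hilbertian field has a pseudo algebraically closed fixed field, but it names no such tuple.
We give explicit tuples for every function field over $\Qbar$.
For $\Qbar(z)$, we determine exactly which tuples of words in the standard generators of the Galois group have a PAC fixed field.
We also show that the algebraic functions which are single-valued on a thin annulus $1<|z|<1+\epsilon$ form a pseudofinite field.

The one-variable results come from a local-global principle for algebraic functions along a plane continuum on which rational approximation is possible.
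We then show that the approximation hypothesis cannot be dropped: there is a continuum whose field is large, has only algebraically closed henselizations, and is not PAC.
\end{abstract}
\maketitle

\section*{Introduction}
\subsection*{Explicit pseudofinite fields}
A field $K$ is \textbf{pseudo algebraically closed} (PAC) if every geometrically integral $K$-variety has a $K$-point.
Ax proved that the infinite models of the theory of finite fields, called \textbf{pseudofinite} fields, are the perfect PAC fields with absolute Galois group $\hat{\Z}$~\cite{Ax68}.
In positive characteristic, one can write down pseudofinite fields inside the algebraic closure of the prime field.
In characteristic zero, the usual examples are:
\begin{enumerate}
\item Nonprincipal ultraproducts of the prime fields~\cite{Ax68}.
\item Fixed fields of random automorphisms.
If $F$ is countable and Hilbertian, then for almost all $\bar\sigma\in\Gal(F)^e$, the fixed field of $\bar\sigma$ is PAC and its Galois group is free of rank $e$~\cite{Ja72,FJ08}.
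The first assertion is Jarden's \emph{PAC Nullstellensatz}.
\item Fields built in stages by running through a list of all varieties.
This can be done effectively~\cite{JS17}.
\end{enumerate}
There are explicit PAC fields of characteristic zero, such as the field obtained by adjoining $i$ to the totally real numbers~\cite{Po96}, but the Galois group of that field has infinite rank.
This leaves the problem of exhibiting a specific tuple $\bar\sigma\neq 1$ for which the conclusion of the PAC Nullstellensatz holds, and more generally of deciding whether it holds for the automorphisms that one can actually write down.
We are not aware of a published example in characteristic zero.
For $\C(z)$, even the probabilistic statement fails: the tuples with PAC fixed field form a nonmeasurable set~\cite{JS83}.

We solve this problem for function fields.
The simplest instance is the following:

\begin{thmA}[Theorem~\ref{thm:annulus}]\label{A}
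The algebraic functions of $z$ over $\C$ that are holomorphic and single-valued on some annulus $1<|z|<1+\epsilon$ form a pseudofinite field.
\end{thmA}

If one uses the annuli $0<|z|<\epsilon$ instead, then one gets the field of algebraic Laurent series, which has the same Galois group but is not PAC.

\subsection*{Words and loops}
Let $k\subseteq\C$ be a countable algebraically closed field.
By the Riemann existence theorem, $\Gal(k(z))$ is the free profinite group on automorphisms $(\sigma_a)_{a\in k}$, where $\sigma_a$ is the monodromy around $a$ along a line segment from a fixed base point; see~\cite{Do64} and Subsection~\ref{sec:words}.
For words in these generators, we have a complete answer:

\begin{thmA}[Theorem~\ref{thm:words}]\label{B}
Let $H$ be a finitely generated subgroup of the abstract free group on $(\sigma_a)_{a\in k}$.
The fixed field of $H$ is PAC if and only if $H$ contains no conjugate of a nontrivial power of any $\sigma_a$.
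\end{thmA}

For example, the fixed fields of $\sigma_0\sigma_1$ and of $[\sigma_0,\sigma_1]$ are pseudofinite.
In higher transcendence degree, we use loops in place of words.
Given a $k$-variety $V$, let $V^{\gen}\subseteq V(\C)$ be the set of points that are generic over $k$.
Each loop in $V^{\gen}$ gives an element of $\Gal(k(V))$ by analytic continuation.

\begin{thmA}[Theorem~\ref{thm:loops}]\label{C}
The rectifiable loops in $V^{\gen}$ at a given base point give a dense subgroup of $\Gal(k(V))$, and every finite tuple from this subgroup has a PAC fixed field.
\end{thmA}

\subsection*{A local-global principle}
Let $k\subseteq \C$ be any algebraically closed subfield and let $Z\subseteq\C$ be a \textbf{continuum}, that is, a nonempty compact connected set.
We write $K_Z$ for the field of germs of meromorphic functions along $Z$ that are algebraic over $k(z)$.
Theorems~\ref{A} and~\ref{B} are deduced from the first part of the next result.

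\begin{thmA}[Theorems~\ref{thm:lgp} and~\ref{thm:cheese}]\label{D}\
\begin{enumerate}
\item\label{D1} Suppose that $Z$ has area zero.
A smooth geometrically integral $K_Z$-variety has a $K_Z$-point if and only if it has a point over $k((z-a))$ for each $a\in Z\cap k$.
\item\label{D2} If $k$ is countable, then there is a continuum $Z$ disjoint from $k$ for which $K_Z$ is not PAC.
This field is large, and its henselization at each nontrivial valuation is algebraically closed.
\end{enumerate}
\end{thmA}

The closest precedent for~\eqref{D1} is the local-global principle for totally real and totally $p$-adic numbers~\cite{MB89,GPR95,Po96}, where one prescribes the behavior of all conjugates at finitely many places.
Here, we prescribe the behavior of a single branch along a connected family of archimedean places.
The proof finds a continuous solution by topology, approximates its free coordinates by rational functions, and solves for the last coordinate.
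The last two steps are familiar from Nash approximation; see~\cite{DLS94}.
A different way of relating Galois groups to fundamental groups of compact spaces appears in~\cite{KS18}.

By a theorem of Frey and Prestel, the nontrivial henselizations of a PAC field are separably closed~\cite[Section 11.5]{FJ08}.
Geyer and Jarden showed that the converse fails for some non-real field of infinite transcendence degree~\cite{GJ01}, and~\cite[Problem 11.5.9]{FJ08} asks about finite transcendence degree.
For $k=\Qbar$, the field in~\eqref{D2} is such an example.
Several problems from that book were treated very recently in~\cite{Sol26}, and we claim no priority on this point; the role of~\eqref{D2} here is to mark the limits of~\eqref{D1}.

Our method gives no element of $\Gal(\Q)$, so the problem of finding explicit automorphisms remains open for number fields.

\section{Algebraic functions along a continuum}
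Throughout, $k$ is an algebraically closed subfield of $\C$, so $k$ is dense in $\C$.
A \textbf{variety} is always smooth, quasi-projective, and geometrically integral.
We use the maximum norm on $\C^d$.
We will use without further comment that a continuous section of a local homeomorphism over a compact subset of a manifold extends to a neighborhood of that subset.
In particular, a section of the sheaf of meromorphic functions over a compact set is the germ of a meromorphic function on a neighborhood.

\begin{definition}
Let $Z\subseteq \C$ be a continuum.
As $Z$ has a basis of connected open neighborhoods, the germs of meromorphic functions along $Z$ form a field $\cM(Z)$.
We let $K_Z$ be the relative algebraic closure of $k(z)$ in $\cM(Z)$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $E\subseteq K_Z$ be a finite extension of $k(z)$, corresponding to a morphism $\pi\colon Y\to\PP^1$ of smooth projective $k$-curves.
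There are an open set $U\supseteq Z$ and a holomorphic open embedding $\iota\colon U\to Y(\C)$ such that $\pi\circ\iota$ is the identity and the inclusion $E\subseteq K_Z$ is $f\mapsto f\circ\iota$.
Consequently:
\begin{enumerate}
\item The zeros and poles on $Z$ of a nonzero element of $K_Z$ belong to $k$.
\item For $a\in Z\cap k$, Laurent expansion embeds $K_Z$ into $k((z-a))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $Y$ into a projective space over $k$.
The affine coordinate functions belong to $E$, so they are meromorphic on a connected neighborhood $U$ of $Z$, and they define $\iota$.
This map is a holomorphic section of $\pi$, so it is injective and open.
For (1), note that the zeros and poles of a nonzero element of $k(Y)$ are $k$-points.
For (2), the point $\iota(a)$ is a $k$-point, since it lies over $a$, and $\pi$ is unramified at $\iota(a)$, since it has a holomorphic section through this point.
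\end{proof}

For $a\in Z\cap k$, we let $v_a$ be the order of vanishing at $a$.
This is a valuation on $K_Z$ with completion $k((z-a))$.

A compact set $Z\subseteq\C$ is \textbf{thin} if every continuous function $Z\to\C$ is a uniform limit of rational functions without poles on $Z$.
By perturbing coefficients, we may take these rational functions in $k(z)$.

\begin{fact}[{\cite[Chapter II]{Ga69}}]\label{fact:thin}
A compact set $Z\subseteq \C$ is thin in each of the following cases:
\begin{enumerate}
\item $Z$ has area zero (Hartogs--Rosenthal).
\item $Z$ has empty interior and $\C\setminus Z$ has finitely many components (Mergelyan).
\end{enumerate}
\end{fact}

\subsection{Standard varieties}
A \textbf{standard system} is a system
\begin{equation}\label{eq:standard}
f(x,y)=0,\qquad g(x,y)\neq0,
\end{equation}
where $x=(x_1,\ldots,x_d)$, $y$ is a single variable, and $f,g$ are polynomials such that $\partial f/\partial y$ divides $g$.
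A variety defined by such a system is called \textbf{standard}.
By the primitive element theorem, every variety in characteristic zero has a standard dense open subvariety.

\begin{fact}\label{fact:fibration}
Let $Y$ be a $k$-variety and let $X$ be a standard variety over $k(Y)$.
There is a dense open $k$-subvariety $Y^\circ\subseteq Y$, on which the coefficients of $f$, $g$, and $g/(\partial f/\partial y)$ are regular, such that the projection
\[
\cX\coloneqq\{(p,x,y)\in Y^\circ(\C)\times\C^{d+1}: f(p,x,y)=0,\ g(p,x,y)\neq0\}\longrightarrow Y^\circ(\C)
\]
is a locally trivial fibration with nonempty path-connected fibers.
\end{fact}
\begin{proof}
By resolution of singularities, $X$ is the complement of a simple normal crossings divisor in a smooth projective variety over $k(Y)$.
This pair spreads out to a smooth projective family with geometrically connected fibers and a relative simple normal crossings divisor over some $Y^\circ$.
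Now apply Ehresmann's theorem for such pairs.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $Q$ be a compact subset of a complex manifold, and consider a standard system over the ring of functions holomorphic near $Q$.
Let $(x,y)\colon Q\to\C^{d+1}$ be a continuous solution.
Then there are $\rho,\delta>0$ with the following property.
If $\tilde x$ is holomorphic near $Q$ and $|\tilde x-x|<\delta$ on $Q$, then there is $\tilde y$, holomorphic near $Q$, such that
\begin{enumerate}
\item $(\tilde x,\tilde y)$ is a solution near $Q$;
\item for $p\in Q$, the number $\tilde y(p)$ is the only root of $f(p,\tilde x(p),\cdot)$ at distance less than $\rho$ from $y(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the given solution, $g$ and $\partial f/\partial y$ are bounded away from zero, and all partial derivatives of $f$ and $g$ are bounded.
So there is $\rho>0$ such that for each $p\in Q$, the polynomial $g(p,\cdot,\cdot)$ has no zero in the closed polydisc of radius $\rho$ about $(x(p),y(p))$, and $y(p)$ is the only root of $f(p,x(p),\cdot)$ in the closed disc of radius $\rho$ about $y(p)$.
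By compactness, $|f(p,x(p),\cdot)|$ has a positive lower bound on the boundaries of these discs.
For $\delta<\rho$ small enough, Rouch\'e's theorem gives a unique root $\tilde y(p)$ as in (2), and this root depends continuously on $p\in Q$.
The projection $(p,w)\mapsto p$ from
\[
\{(p,w): f(p,\tilde x(p),w)=0,\ g(p,\tilde x(p),w)\neq0\}
\]
is a local biholomorphism by the implicit function theorem, and $\tilde y$ is a continuous section of it over $Q$.
This section extends to a neighborhood of $Q$, and the extension is holomorphic.
\end{proof}

\section{The local-global principle}
In this section, $Z\subseteq\C$ is a continuum.
Lemma~\ref{lem:perturb} does not apply at the points where a system degenerates.
There we use the following substitute, in which $B\subseteq\C^d$ denotes the open unit polydisc.

\begin{lemma}\label{lem:local}
Let $a\in Z\cap k$, put $t\coloneqq z-a$, and suppose that a standard system over $K_Z$ has a solution $(\xi,\eta)$ in $k((t))$.
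Then there is $N>0$ with the following property.
If $\xi^0\in k(z)^d$ is congruent to $\xi$ modulo $t^N$ and $h\in k[z]$ is divisible by $t^N$, then there are an open disc $D$ about $a$ and a function $\eta_a(z,u)$ on $(D\setminus\{a\})\times B$ such that
\begin{enumerate}
\item $t^M\eta_a$ is holomorphic on $D\times B$ for some $M$;
\item $\big(\xi^0(z)+h(z)u,\ \eta_a(z,u)\big)$ is a solution at $z$ for all $(z,u)\in(D\setminus\{a\})\times B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ and $e'$ be the orders of $\partial f/\partial y$ and $g$ at $(\xi,\eta)$.
Take $c\geq0$ such that all Taylor coefficients of $f$ and $g$ at $(\xi,\eta)$ have order at least $-c$.
Fix an integer $m>c+|e|+|e'|$ and set $N\coloneqq2m$.
Let $\eta^0$ be a Laurent polynomial congruent to $\eta$ modulo $t^N$.
The Taylor coefficients of $f$ and $g$ at $(\xi^0,\eta^0)$ are convergent Laurent series, and they agree with those at $(\xi,\eta)$ modulo $t^{N-c}$.
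Since $2m-c>m+e$ and $m-c>e'$, Taylor expansion gives
\begin{align*}
f(\xi^0+hu,\eta^0+t^mw)&=t^{m+e}\big(\lambda w+tR(t,u,w)\big),\\
g(\xi^0+hu,\eta^0+t^mw)&=t^{e'}\big(\lambda'+tR'(t,u,w)\big),
\end{align*}
where $\lambda,\lambda'\in\C^\times$ and $R,R'$ are polynomials in $(u,w)$ whose coefficients are convergent power series in $t$.
For $|t|$ small enough, we have $|tR|<|\lambda|$ and $|tR'|<|\lambda'|$ whenever $|u|,|w|\leq1$.
By Rouch\'e's theorem, $\lambda w+tR$ then has a unique root $w(t,u)$ in the unit disc.
This root is simple, so it is holomorphic in $(t,u)$.
Set $\eta_a\coloneqq\eta^0+t^mw(t,u)$.
\end{proof}

\begin{thm}\label{thm:lgp}
Suppose that $Z$ is thin, and let $X$ be a $K_Z$-variety with a point over $k((z-a))$ for each $a\in Z\cap k$.
Then $X(K_Z)\neq\emptyset$.
In particular, if $Z\cap k=\emptyset$, then $K_Z$ is PAC.
\end{thm}
\begin{proof}
As $X$ is smooth, its points over each $k((z-a))$ are Zariski dense.
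So we may assume that $X$ is given by a standard system~\eqref{eq:standard}.
Let $E\subseteq K_Z$ be a finite extension of $k(z)$ containing the coefficients, and take $Y$, $U$, and $\iota$ as in Lemma~\ref{lem:lift}.
Take $Y^\circ=Y\setminus\Sigma$ and $\cX$ as in Fact~\ref{fact:fibration}.
Then $\Sigma$ is a finite set of $k$-points, and we may assume that it contains a point over $\infty$.
After shrinking $U$, the finite set $S\coloneqq\iota^{-1}(\Sigma)$ is contained in $Z\cap k$.

\emph{Solutions near $S$:}
For each $a\in S$, choose a solution over $k((z-a))$, and let $N$ be large enough for Lemma~\ref{lem:local} to apply to all of them.
Put $h\coloneqq\prod_{a\in S}(z-a)^N$.
The Chinese remainder theorem gives $\xi^0\in k[z,h^{-1}]^d$ which agrees with the $x$-coordinates of the solution at $a$ modulo $(z-a)^N$ for each $a\in S$.
Let $\eta_a$ be given by Lemma~\ref{lem:local}.
Choose open discs $D_a$ about the points $a\in S$, with pairwise disjoint closures contained in $U$, so small that the conclusion of that lemma holds on a neighborhood of $\overline{D}_a$.

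\emph{A continuous solution:}
The maps $z\mapsto(\xi^0(z),\eta_a(z,0))$ give a section of $\cX$ over the boundary of
\[
Y'\coloneqq Y^\circ(\C)\setminus\bigcup_{a\in S}\iota(D_a).
\]
This is a connected compact surface with boundary from which finitely many points have been removed, and at least one point has been removed, namely the one over $\infty$.
Thus, $Y'$ deformation retracts onto a graph containing its boundary.
Our section extends over this graph, because the fibers of $\cX$ are nonempty and path-connected, and then over $Y'$ by homotopy lifting.
Pulling back along $\iota$, we get a continuous solution $(x,y)$ on $U\setminus S$ which equals $(\xi^0,\eta_a(\cdot,0))$ on each $\overline{D}_a\setminus\{a\}$.
The function
\[
u\coloneqq(x-\xi^0)/h
\]
vanishes on these punctured discs, so it extends continuously to $U$.

\emph{Approximation:}
Let $D_a'$ be the disc about $a$ with half the radius of $D_a$, and let $Q\coloneqq Z\setminus\bigcup_aD'_a$.
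Apply Lemma~\ref{lem:perturb} to $(x,y)$ on $Q$ to get $\rho$ and $\delta$.
Choose $\epsilon\in(0,1)$ such that $\epsilon|h|<\delta$ on $Q$ and
\begin{equation}\label{eq:close}
|\eta_a(z,u')-\eta_a(z,0)|<\rho\qquad\text{for $a\in S$, $z\in\overline{D}_a\setminus D_a'$, and $|u'|<\epsilon$}.
\end{equation}
As $Z$ is thin, there is $\tilde u\in k(z)^d$ with $|\tilde u-u|<\epsilon$ on $Z$.
Put $\tilde x\coloneqq\xi^0+h\tilde u\in k(z)^d$, and let $\tilde y$ be the function near $Q$ given by Lemma~\ref{lem:perturb}.

On $Z\cap\overline{D}_a$ we have $|\tilde u|<\epsilon$, so $\eta_a(z,\tilde u(z))$ is meromorphic near this set, and together with $\tilde x$ it solves~\eqref{eq:standard} away from $a$.
By~\eqref{eq:close} and Lemma~\ref{lem:perturb}(2), it has the same value as $\tilde y$ at each point of $Q\cap\overline{D}_a$.
The two functions are simple roots of the same polynomial, so they even have the same germ at these points.
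Hence they glue to an element $\tilde y\in\cM(Z)$ with $f(\tilde x,\tilde y)=0$ and $g(\tilde x,\tilde y)\neq0$.
The polynomial $f(\tilde x,\cdot)$ over $K_Z$ is nonzero, as its derivative does not vanish at $\tilde y$.
So $\tilde y\in K_Z$, and $(\tilde x,\tilde y)\in X(K_Z)$.
\end{proof}

We can now say which algebraic extensions of $K_Z$ are PAC.
One direction is a well-known part of the Frey--Prestel theorem:

\begin{lemma}\label{lem:divisible}
Every valuation on a PAC field of characteristic zero has divisible value group.
\end{lemma}
\begin{proof}
Let $w$ be a valuation with value group $\Gamma$, and suppose that $w(c)\notin\ell\Gamma$ for some $c\neq 0$ and some prime $\ell$.
Put $n\coloneqq\ell^2$.
Then $0$, $w(c)$, and $2w(c)$ are distinct modulo $n\Gamma$, so the smooth plane curve $x_0^n+cx_1^n+c^2x_2^n=0$ has no rational point.
\end{proof}

\begin{corollary}\label{cor:criterion}
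Suppose that $Z$ is thin, and let $L$ be an algebraic extension of $K_Z$.
The following are equivalent:
\begin{enumerate}
\item $L$ is PAC.
\item For each $a\in Z\cap k$, every extension of $v_a$ to $L$ has value group $\Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:divisible} shows that (1) implies (2).
Assume (2) and let $X$ be an affine $L$-variety.
Then $X$ is defined over a finite extension $E\subseteq L$ of $k(z)$.
Put $L_0\coloneqq EK_Z$.
At all but finitely many places of $E/k$, the variety $X$ has smooth nonempty reduction, and so it has a point over the completion by Hensel's lemma.
Thus, among all extensions $w$ of the valuations $v_a$ to $L_0$, only finitely many are such that $X$ has no point over the completion at $w$.
Call these $w$ \emph{bad}.
Each completion is a Laurent series field over $k$, so it has exactly one extension of each degree, and this extension is totally ramified.
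Take $n$ such that for each bad $w$, there is a point of $X$ over the extension of degree $n$.

Let $w$ be bad.
For a finite extension $L'\subseteq L$ of $L_0$, consider the finite set of extensions of $w$ to $L'$ whose ramification index over $w$ is not divisible by $n$.
These sets form an inverse system, and its limit is empty by (2).
So one of the sets is empty.
Taking a compositum, we find a finite extension $L_1\subseteq L$ of $L_0$ such that $X$ has a point over the completion of $L_1$ at every extension of every $v_a$.
Since $L_1\otimes_{K_Z}k((z-a))$ is the product of the completions over $v_a$, the Weil restriction $\Res_{L_1/K_Z}X$ satisfies the hypothesis of Theorem~\ref{thm:lgp}.
Therefore $X(L_1)\neq\emptyset$.
\end{proof}

\section{Explicit automorphisms}
\subsection{The annulus field is pseudofinite}
Let $K$ be the set of holomorphic functions on annuli $1<|z|<1+\epsilon$ that are algebraic over $\C(z)$, where two functions are identified if they agree on a thinner annulus of this form.

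\begin{thm}\label{thm:annulus}
$K$ is a pseudofinite field.
\end{thm}
\begin{proof}
Write $z=e^\zeta$, and let $\Omega$ be defined in the same way as $K$, using the strips $0<\operatorname{Re}\zeta<\epsilon$ in place of annuli.
A nonzero algebraic function has finitely many zeros, poles, and branch points, so none of them lie over a sufficiently thin annulus.
As the strips are simply connected, it follows that $\Omega$ is an algebraic closure of $\C(z)$.
The translation $\zeta\mapsto\zeta+2\pi i$ induces an automorphism $\sigma$ of $\Omega$ with fixed field $K$.
So $\Gal(K)$ is procyclic.
The $\sigma$-orbit of $e^{\zeta/n}$ has $n$ elements for each $n$, so $\Gal(K)\cong\hat\Z$.

Now take $k=\C$ and let $Z$ be the unit circle, which is thin by Fact~\ref{fact:thin}.
Restriction makes $K$ an algebraic extension of $K_Z$.
For $a\in Z$, we have $v_a(1-a/z)=1$, and the binomial series gives an $n$-th root of $1-a/z$ on $|z|>1$ for every $n$.
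Thus, every extension of $v_a$ to $K$ has value group $\Q$, and $K$ is PAC by Corollary~\ref{cor:criterion}.
\end{proof}

\begin{example}
Let $k=\Qbar$ and let $Z$ be the circle $|z|=\pi$, so $Z\cap k=\emptyset$.
Then $K_Z$ is PAC by Theorem~\ref{thm:lgp}, and its Galois group is $\hat\Z$ by the argument above.
Evaluation at $\pi$ identifies $K_Z$ with a pseudofinite subfield of $\C$ that is algebraic over $\Q(\pi)$.
\end{example}

\subsection{Words in the standard generators}\label{sec:words}
For the rest of this section, $k$ is countable.
Fix $b\in\C$ which lies on no real line through two points of $k$; for $k=\Qbar$, one can take $b=\pi+i\pi^2$.
The germs at $b$ of holomorphic functions that are algebraic over $k(z)$ form an algebraic closure $\Omega_b$ of $k(z)$.
For $a\in k$, the segment $[b,a]$ meets $k$ only in $a$.
We let $\sigma_a\in\Gal(k(z))$ act on a germ by continuing it along this segment until close to $a$, once counterclockwise around $a$, and back.
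The following is a standard consequence of the Riemann existence theorem; compare~\cite{Do64}.

\begin{fact}\label{fact:RET}
The family $(\sigma_a)_{a\in k}$ converges to $1$ and freely generates the profinite group $\Gal(k(z))$.
Each $\sigma_a$ topologically generates an inertia group over the place $z=a$.
\end{fact}

In particular, the abstract group $\Phi$ generated by the $\sigma_a$ is free.
The construction of a finite permutation representation in the next proof is a variant of the one in M.~Hall's theorem~\cite{Ha49,St83}.

\begin{thm}\label{thm:words}
Let $H$ be a finitely generated subgroup of $\Phi$ and let $L\subseteq\Omega_b$ be its fixed field.
Then $\Gal(L)$ is free of the same rank as $H$, and the following are equivalent:
\begin{enumerate}
\item $L$ is PAC.
\item $H$ contains no element $\tau\sigma_a^m\tau^{-1}$ with $\tau\in\Phi$, $a\in k$, and $m>0$.
\end{enumerate}
In particular, the fixed field of a single word is pseudofinite if and only if this word is not conjugate to a power of a generator.
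\end{thm}
\begin{proof}
Take a finite nonempty $S\subseteq k$ with $H\subseteq\Phi_S\coloneqq\langle\sigma_a:a\in S\rangle$.
By Fact~\ref{fact:RET}, the closure of $\Phi_S$ is its profinite completion.
By Hall's theorem, $H$ is a free factor of a subgroup of finite index in $\Phi_S$.
So the closure $\Gal(L)$ of $H$ is the profinite completion of $H$.

\emph{(1)$\implies$(2):}
If $\tau\sigma_a^m\tau^{-1}\in H$, then $L$ embeds over $k(z)$ into $k(((z-a)^{1/m}))$.
Thus $L$ has a discrete valuation, and it is not PAC by Lemma~\ref{lem:divisible}.

\emph{(2)$\implies$(1):}
Let $Z\coloneqq\bigcup_{a\in S}[b,a]$.
This is a thin continuum with $Z\cap k=S$.
Taking germs at $b$ embeds $K_Z$ into the fixed field of $\Phi_S$, so $L$ is an algebraic extension of $K_Z$.
By Corollary~\ref{cor:criterion}, it is enough to find for each $n$ a finite extension $E\subseteq L$ of $k(z)$ whose degree is divisible by $n$ and which is totally ramified over every $a\in S$.

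Let $T$ be the $\Phi_S$-set $\Phi_S/H$, with base point $o\coloneqq H$.
By (2), each $\sigma_a$ with $a\in S$ acts on $T$ without finite orbits.
Write finitely many generators of $H$ as words, and let $T_0\subseteq T$ consist of $o$ and the points visited when these words are applied to $o$ one letter at a time.
Each $\sigma_a$ with $a\in S$ induces a partial injection of the finite set $T_0$, defined at those $p\in T_0$ with $\sigma_ap\in T_0$.
This partial injection has no cycles, so it divides $T_0$ into chains.
Enlarge $T_0$ to a finite set $T_1$ whose size is divisible by $n$, and regard the new points as chains of length one.
Joining the chains end to end, we extend each partial injection to a permutation of $T_1$ that consists of a single cycle.

By Fact~\ref{fact:RET}, there is a continuous action of $\Gal(k(z))$ on $T_1$ in which the $\sigma_a$ with $a\in S$ act by these permutations and the other generators act trivially.
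The stabilizer of $o$ contains $H$ by our choice of $T_0$, so its fixed field $E$ is contained in $L$.
We have $[E:k(z)]=|T_1|$, and $E$ is totally ramified over each $a\in S$, since an inertia group over $a$ acts transitively on $T_1$.
\end{proof}

\subsection{Loops on varieties}
Let $V\subseteq\mathbb{A}^r$ be an affine $k$-variety and let $F\coloneqq k(V)$.
Let $V^{\gen}$ be the set of points of $V(\C)$ that lie in no proper $k$-closed subset, and fix $b\in V^{\gen}$.
Every finite extension of $F$ comes from a finite \'etale cover of a dense open $k$-subvariety of $V$, and this subvariety contains $V^{\gen}$.
So the germs at $b$ of holomorphic functions that are algebraic over $F$ form an algebraic closure of $F$, and loops in $V^{\gen}$ based at $b$ act on it by analytic continuation.
To find continuous solutions in this setting, we use the following standard lemma.

\begin{lemma}\label{lem:section}
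Consider a locally trivial fibration over a smooth manifold, with nonempty path-connected fibers.
It has a continuous section over any compact subset $Z$ of covering dimension at most $1$.
\end{lemma}
\begin{proof}
Fix a Riemannian metric and take $\rho>0$ such that all balls of radius at most $4\rho$ centered on $Z$ are contractible.
Cover $Z$ by finitely many nonempty relatively open sets $W_i$ of diameter less than $\rho$, no three of which meet.
Choose $p_i\in W_i$ and a section $s_i$ over the ball $B(p_i,4\rho)$.
If $i<j$ and $W_i\cap W_j\neq\emptyset$, then $s_i$ and $s_j$ are both defined on $B(p_i,2\rho)$, which is contractible and contains $W_i\cup W_j$.
So there is a homotopy $s_{ij}(p,\lambda)$ through sections over this ball, with $s_{ij}(\cdot,0)=s_i$ and $s_{ij}(\cdot,1)=s_j$.
Let $(\lambda_i)$ be a partition of unity on $Z$ with the support of $\lambda_i$ contained in $W_i$.
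Put $s(p)\coloneqq s_{ij}(p,\lambda_j(p))$ if $p\in W_i\cap W_j$ with $i<j$, and put $s(p)\coloneqq s_i(p)$ if $W_i$ is the only set containing $p$.
Near a point of the second kind we have $\lambda_i=1$, and hence $s=s_i$.
Thus $s$ is continuous.
\end{proof}

\begin{thm}\label{thm:loops}
The automorphisms induced by rectifiable loops in $V^{\gen}$ based at $b$ form a dense subgroup of $\Gal(F)$.
The fixed field of any finitely many of them is PAC.
\end{thm}
\begin{proof}
A finite Galois extension of $F$ comes from a connected Galois cover of $V^\circ(\C)$ for some dense open $V^\circ\subseteq V$, so each of its automorphisms is induced by a $C^1$ loop in $V^\circ(\C)$ based at $b$.
A proper $k$-closed subset has real codimension at least $2$ and does not contain $b$, so the loops that miss it form a dense open set in the $C^1$ topology.
There are countably many such subsets, so the Baire category theorem lets us move our loop into $V^{\gen}$ without changing its homotopy class.
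This proves density.

Let $Z\subseteq V^{\gen}$ be the union of the images of finitely many rectifiable loops at $b$, and let $K_Z$ be the field of germs of holomorphic functions along $Z$ that are algebraic over $F$.
The fixed field of these loops is an algebraic extension of $K_Z$.
Algebraic extensions of PAC fields are PAC~\cite[Corollary 11.2.5]{FJ08}, so it suffices to show that $K_Z$ is PAC.

The image of $Z$ under each coordinate function has area zero.
By Fact~\ref{fact:thin}, the uniform closure of $F$ on $Z$ contains the complex conjugates of the coordinate functions.
It therefore contains all continuous functions, by the Stone--Weierstrass theorem.
Also, $Z$ has Hausdorff dimension at most $1$, and hence covering dimension at most $1$~\cite[Chapter VII]{HW41}.

Let $X$ be a standard $K_Z$-variety, defined over $F(\theta)$ with $\theta\in K_Z$.
Write $F(\theta)=k(Y)$, where $Y\subseteq V\times\mathbb{A}^1$ is given by the minimal polynomial of $\theta$ over a dense open subset of $V$.
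The map $p\mapsto(p,\theta(p))$ embeds $Z$ into $Y^{\gen}$.
Fact~\ref{fact:fibration} and Lemma~\ref{lem:section} give a continuous solution $(x,y)$ on $Z$ of the system defining $X$.
Approximate $x$ by $\tilde x\in F^d$ and apply Lemma~\ref{lem:perturb}.
The resulting germ $\tilde y$ is algebraic over $F(\theta)$, so $(\tilde x,\tilde y)\in X(K_Z)$.
\end{proof}

\section{Continua that are not thin}
We return to continua $Z\subseteq\C$.
Recall that a field $K$ is \textbf{large} if every $f\in K[x,y]$ with $f(0,0)=0$ and $\frac{\partial f}{\partial y}(0,0)\neq0$ has infinitely many zeros in $K^2$; see~\cite{Po96,Ja11}.
Two of the usual consequences of being PAC need no approximation theorem.

\begin{proposition}\label{prop:large}
The field $K_Z$ is large.
If $Z\cap k=\emptyset$, then the henselization of $K_Z$ at any nontrivial valuation is algebraically closed.
\end{proposition}
\begin{proof}
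Let $f$ be as above.
After multiplying $f$ by a polynomial in $z$, we may assume that its coefficients are holomorphic near $Z$.
Put $c\coloneqq\frac{\partial f}{\partial y}(0,0)$ and $f^*(u,w)\coloneqq c^{-2}f(c^2u,cw)$.
Then $f^*$ also has holomorphic coefficients, $f^*(0,0)=0$, and $\frac{\partial f^*}{\partial w}(0,0)=1$.
By Lemma~\ref{lem:perturb}, $f^*(u,\cdot)$ has a root in $K_Z$ for every sufficiently small constant $u\in k$.
So $f$ has infinitely many zeros.

Now suppose that $Z\cap k=\emptyset$, so every element of $K_Z$ is holomorphic near $Z$.
Let $v$ be a nontrivial valuation on $K_Z$, and fix a prime $\ell$ with $v(\ell)=0$.
Given $c\in K_Z$ with $v(c)<0$, put $e\coloneqq c/(\ell^m+c)$.
Then $v(1-e)=-v(c)$, and $e$ tends to $0$ uniformly on $Z$ as $m\to\infty$.
Thus, $e$ can be chosen as close as we like to $1$ with respect to $v$, and at the same time as close as we like to $0$ on $Z$.

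Let $P\in K_Z[T]$ be monic and separable of degree $n$, let $P_0\coloneqq(T-1)\cdots(T-n)$, and consider the monic polynomial $P_e\coloneqq P_0+e(P-P_0)$.
If $e$ is small enough on $Z$, then $P_e$ splits over $K_Z$, by Lemma~\ref{lem:perturb} applied to each root of $P_0$.
If $v(1-e)$ is large enough, then continuity of roots and Krasner's lemma show that each root of $P$ lies in the field generated over the henselization by a root of $P_e$.
So $P$ splits over the henselization.
\end{proof}

Our counterexample is a ``Swiss cheese'' in the sense of Roth~\cite{Ro38}.
The idea is that small holes are invisible to holomorphic maps into a curve of genus at least $2$; compare Nishino's extension theorem for polar sets~\cite{Ni79}.
We only need the following classical facts, the first of which is a consequence of the Schwarz--Pick lemma and the Arzel\`a--Ascoli theorem.

\begin{fact}\label{fact:hyperbolic}
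Let $C$ be a compact Riemann surface of genus at least $2$.
\begin{enumerate}
\item Every sequence of holomorphic maps from an open subset of $\C$ to $C$ has a locally uniformly convergent subsequence.
\item Every holomorphic map from a punctured disc to $C$ extends over the puncture~\cite{Kw69}.
\end{enumerate}
\end{fact}

Let $C$ be the Fermat quartic $x_0^4+x_1^4+x_2^4=0$, which has genus $3$, and let
\[
\alpha(x_0:x_1:x_2)\coloneqq(x_0:ix_1:-x_2).
\]
The fixed points of $\alpha$ in $\PP^2$ are the three coordinate points, so $\alpha$ acts on $C$ without fixed points.
We say that an open set $U\subseteq\C^\times$ is \textbf{obstructed} if there is no holomorphic map
\[
\varphi\colon\{s:s^4\in U\}\to C\qquad\text{with}\qquad\varphi(is)=\alpha(\varphi(s)).
\]

\begin{lemma}\label{lem:holes}
Every punctured disc about $0$ is obstructed.
If $U$ is obstructed and $a\in\C$, then $U$ remains obstructed after removing any sufficiently small closed disc about $a$.
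\end{lemma}
\begin{proof}
On a punctured disc, $\varphi$ would extend to $0$, and $\varphi(0)$ would be fixed by $\alpha$.
Suppose that the second assertion fails, so we have maps $\varphi_n$ as above for the complements in $U$ of discs shrinking to $a$.
By Fact~\ref{fact:hyperbolic}(1) and a diagonal argument, a subsequence converges locally uniformly on $\{s:s^4\in U\setminus\{a\}\}$.
The limit $\varphi$ extends to $\{s:s^4\in U\}$ by Fact~\ref{fact:hyperbolic}(2), and it satisfies $\varphi(is)=\alpha(\varphi(s))$ by continuity.
So $U$ is not obstructed.
\end{proof}

\begin{thm}\label{thm:cheese}
Suppose that $k$ is countable.
There is a continuum $Z\subseteq\C\setminus k$ such that the smooth plane curve
\[
X\colon\quad x_0^4+zx_1^4+z^2x_2^4=0
\]
has no $K_Z$-point.
Thus, $K_Z$ is not PAC, although it is large and all of its nontrivial henselizations are algebraically closed.
\end{thm}
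\begin{proof}
Let $D$ be an open disc about $0$ whose boundary misses $k$, and let $a_0=0,a_1,a_2,\ldots$ enumerate $D\cap k$.
We construct obstructed sets $U_0\supseteq U_1\supseteq\cdots$ with $a_n\notin\overline{U}_n$.
Each $U_n$ will be obtained from $D$ by removing finitely many disjoint closed discs which are contained in $D$ and whose boundaries miss $k$.
Lemma~\ref{lem:holes} gives $U_0$, by removing a small disc about $0$.
If $a_{n+1}\notin U_n$, then $a_{n+1}\notin\overline{U}_n$, and we put $U_{n+1}\coloneqq U_n$.
Otherwise, we use Lemma~\ref{lem:holes} to remove a small closed disc about $a_{n+1}$ that is contained in $U_n$.
At each step, all but countably many radii give a boundary that misses $k$.

The sets $\overline{U}_n$ form a decreasing sequence of continua, so their intersection $Z$ is a continuum, and $Z\cap k=\emptyset$.
Suppose that $(x_0:x_1:x_2)\in X(K_Z)$.
The coordinates are holomorphic on a connected neighborhood of $Z$, and this neighborhood contains some $\overline{U}_n$ by compactness.
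Then
\[
\varphi(s)\coloneqq\big(x_0(s^4):s\,x_1(s^4):s^2x_2(s^4)\big)
\]
defines a holomorphic map $\{s:s^4\in U_n\}\to C$ with $\varphi(is)=\alpha(\varphi(s))$.
This is impossible, as $U_n$ is obstructed.
The remaining assertions are Proposition~\ref{prop:large}.
\end{proof}

Any example of this kind has a big Galois group:

\begin{proposition}\label{prop:bounded}
Suppose that $Z\cap k=\emptyset$ and that $K_Z$ has only finitely many quadratic extensions.
Then $K_Z$ is PAC.
\end{proposition}
\begin{proof}
Let $a,a'\in k$ lie in different components of $\C\setminus Z$.
We claim that $(z-a)/(z-a')$ is not a square in $K_Z$.
By symmetry, we may assume that the component $W$ containing $a$ is bounded.
Let $U$ be any open neighborhood of $Z$ that misses $a$ and $a'$.
Then $W\setminus U$ is a compact subset of $W$, so there is a cycle in $W\cap U$ with winding number $1$ about $a$ and $0$ about $a'$.
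Hence $(z-a)/(z-a')$ has no continuous square root on $U$, which proves the claim.

As $k$ is dense in $\C$, it meets each component of $\C\setminus Z$, so there are finitely many components.
For the same reason, $Z$ has empty interior.
Thus $Z$ is thin by Fact~\ref{fact:thin}(2), and Theorem~\ref{thm:lgp} applies.
\end{proof}

\section{Final remarks}
\begin{remark}
The theory of a pseudofinite field is determined by its subfield of algebraic numbers~\cite{Ax68}.
So the annulus field is elementarily equivalent to every pseudofinite field that contains $\Qbar$.
In particular, a sentence in the language of rings that holds in all sufficiently large finite fields also holds for algebraic functions on a thin annulus.
\end{remark}

\begin{remark}
Junker and Koenigsmann conjecture that every infinite field with finitely generated absolute Galois group is large~\cite{JK10}.
Since largeness passes to algebraic extensions~\cite{Po96}, Proposition~\ref{prop:large} confirms this for all of the fixed fields in Theorem~\ref{thm:words}, including those that are not PAC.
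We do not prove the conjecture for arbitrary tuples from $\Gal(k(z))$, even though words are dense.
The branch points of the solution built in Theorem~\ref{thm:lgp} depend on $Z$, and a limit of longer and longer words need not fix any of these solutions.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lgp} shows that thinness of a continuum $Z\subseteq\C\setminus k$ is sufficient for $K_Z$ to be PAC, and Theorem~\ref{thm:cheese} shows that some condition is needed.
We do not know whether thinness is necessary.
\end{remark}

\end{document}
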